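\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\m}{\bm{m}}
\newcommand{\f}{\bm{f}}
\newcommand{\n}{\bm{n}}
\renewcommand{\b}{\bm{b}}
\newcommand{\A}{\bm{A}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\app}{\mathrm{app}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Self-similar expanders and the Riemann problem for the one-dimensional Landau--Lifshitz--Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Landau--Lifshitz--Gilbert equation with a step as initial datum. For every damping $\alpha\in(0,1)$, we prove that every step generates a self-similar solution, and that it generates infinitely many if and only if the angle of the jump is at least
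$$\theta_\alpha=2\arctan\sinh\frac{\pi\sqrt{1-\alpha^2}}{2\alpha}.$$
Below this threshold the number of self-similar solutions is finite. It equals one for small jumps, and we find the exponential rate at which it diverges at $\theta_\alpha$.

We also show that each of these solutions can be inserted at a jump of a piecewise $H^1$ datum. This gives global smooth solutions with no restriction on the size of the jumps, and non-uniqueness for every value of the damping in $(0,1)$.
\end{abstract}

\section{Introduction}

\subsection{The Landau--Lifshitz--Gilbert equation: discontinuous initial data}

The magnetization $\m:\R\times(0,\infty)\to\S^2$ of a ferromagnetic chain evolves according to
\begin{equation}\label{LLG}\tag{LLG}
\partial_t\m=\beta\,\m\times\partial_x^2\m-\alpha\,\m\times(\m\times\partial_x^2\m),
\end{equation}
where $\alpha\in[0,1]$ is the Gilbert damping and $\beta=\sqrt{1-\alpha^2}$. The endpoints $\alpha=0$ and $\alpha=1$ are the Schr\"odinger map equation and the harmonic map heat flow. We refer to \cite{survey,guo} for background.

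The equation is invariant under $(x,t)\mapsto(rx,r^2t)$. The initial data that share this invariance are the steps
\begin{equation}\label{step}
\m(x,0)=\A^-\ \text{ for }x<0,\qquad \m(x,0)=\A^+\ \text{ for }x>0,
\end{equation}
with $\A^\pm\in\S^2$. We call \eqref{LLG}--\eqref{step} the Riemann problem. Up to a rotation, it depends only on $\alpha$ and on the angle $\theta\in[0,\pi]$ between $\A^-$ and $\A^+$. An \emph{expander} for this datum is a solution $\m(x,t)=\f(x/\sqrt t)$ whose profile $\f$ is smooth and satisfies $\f(\pm\infty)=\A^\pm$.

For $\alpha>0$, the Cauchy problem in scale-invariant spaces is well understood for small data; see Melcher \cite{melcher}, Wang \cite{wang} for $\alpha=1$, and Guti\'errez and de Laire \cite{GL2} for small BMO seminorm. A step is small in BMO only when $\theta$ is small, so the Riemann problem is the basic test for large data. In higher dimensions, non-uniqueness is known for weak solutions \cite{alouges} and for expanders of the harmonic map heat flow \cite{GR,GGM}.

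The expanders of \eqref{LLG} were found in \cite{GRV} for $\alpha=0$ and in \cite{GL1} for general $\alpha$. They form a family indexed by a curvature parameter $c$, but the angle produced by a given $c$ is explicit only for $\alpha\in\{0,1\}$. The best results on the inverse question are those of \cite{GL2}, and they are perturbative:
\begin{itemize}
\item a sufficiently small jump has an expander, which is stable and is unique among \emph{small} solutions;
\item given $\theta\in(0,\pi)$ and an integer $k$, there are at least $k$ expanders if $\alpha$ is close enough to $1$, depending on $\theta$ and $k$.
\end{itemize}
For a fixed $\alpha\in(0,1)$, this leaves open whether every jump has an expander, whether any jump has infinitely many, and whether a small jump can also have large ones. In particular, it does not decide whether non-uniqueness occurs at weak damping, which is the physical regime. To our knowledge these questions have remained open.

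\subsection{Goals and statements of main results}

Our goal is to answer these questions for all $\alpha\in(0,1)$. For $c\geq0$, let $(\f_c,\n_c,\b_c)$ solve the Serret--Frenet system
\begin{equation}\label{frenet}
\f'=k\n,\qquad \n'=-k\f+\tau\b,\qquad \b'=-\tau\n,\qquad
k=ce^{-\alpha x^2/4},\quad \tau=\frac{\beta x}2,
\end{equation}
starting from the canonical basis of $\R^3$ at $x=0$. The following known reduction (see \cite{GL1} and \cite[Remark 2.1]{GL3}) is our starting point.

\begin{prop}\label{prop:rigid}
Let $\alpha\in(0,1]$. The profiles of expanders are exactly the maps $\boR\f_c$, with $c\geq0$ and $\boR\in SO(3)$. The limits $\A^\pm_c=\f_c(\pm\infty)$ exist and have the form $\A_c^\pm=(A_1,\pm A_2,\pm A_3)$. The angle $\vartheta(c)$ between them satisfies
\begin{equation}\label{angle}
\cos(\vartheta(c)/2)=|A_1|.
\end{equation}
\end{prop}

Since $c=|\f'(0)|$, different values of $c$ give different solutions. Hence
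$$\boN_\alpha(\theta)=\#\{c\geq0:\vartheta(c)=\theta\}$$
is the number of expanders of a step of angle $\theta$, counted modulo the rotations that fix the step. For $0<\theta<\pi$, the only such rotation is the identity. Throughout the paper we write
$$\nu=\frac\beta\alpha,\qquad p=\frac{\pi\nu}2,\qquad \theta_\alpha=2\arctan(\sinh p),\qquad L=c\sqrt{\frac\pi\alpha}.$$
Note that $\cos(\theta_\alpha/2)=1/\cosh p$, and that $L$ is the length of the curve $\f_c|_{[0,\infty)}$.

\begin{thm}\label{thm:count}
Let $\alpha\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item Every step has an expander: $\boN_\alpha(\theta)\geq1$ for all $\theta\in[0,\pi]$.
\item $\boN_\alpha(\theta)=\infty$ if and only if $\theta\geq\theta_\alpha$.
\item There is $\theta^0_\alpha>0$ such that $\boN_\alpha(\theta)=1$ for $0\leq\theta<\theta^0_\alpha$.
\item As $\theta$ increases to the threshold,
$$\lim_{\theta\to\theta_\alpha^-}(\theta_\alpha-\theta)\log\boN_\alpha(\theta)=\frac{p}{\cosh p}.$$
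\item Let $\theta>\theta_\alpha$ and $\delta=\arccos(\cos(\theta/2)\cosh p)$. Apart from finitely many, the solutions of $\vartheta(c)=\theta$ form the two sequences $L=j\pi\pm\delta+o(1)$, $j\to\infty$. For $\theta=\pi$ they form the single sequence $L=j\pi+\pi/2+o(1)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:count} follows from a description of the endpoint $\A_c^+$. It stays in an open hemisphere and, as $c\to\infty$, spirals towards a parallel of the sphere. The logarithmic correction below shows from which side the parallel is approached, and this decides the borderline case $\theta=\theta_\alpha$.

\begin{thm}\label{thm:asymp}
Let $\alpha\in(0,1)$. Then $A_3>0$ for every $c>0$. Moreover, as $L\to\infty$,
\begin{equation}\label{asymp}
\A_c^+=\Big(\frac{\cos L}{\cosh p_L},\frac{\sin L}{\cosh p_L},\tanh p_L\Big)+O\Big(\frac{\log\log L}{\log^2L}\Big),
\qquad p_L=p\Big(1-\frac1{2\log L}\Big).
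\end{equation}
\end{thm}

The main idea of the proof comes from the work of Guti\'errez and de Laire on self-similar \emph{shrinkers} \cite{GL3}. The curvature of a shrinker grows like $e^{\alpha x^2/4}$ and dominates the torsion. They exploit the resulting fast oscillation, by integrating by parts in the Serret--Frenet system, to show that the profile approaches a great circle \cite[Proposition 3.2]{GL3}. The curvature of an expander decays, so this mechanism is absent as $x\to\infty$. However, if we take $c$ large and travel along the profile \emph{backwards from its endpoint}, the curvature grows and dominates the torsion, as it does for a shrinker. Their argument then carries information to $x=0$ across the whole oscillatory region. Near the endpoint, the system is close to one that Bessel functions solve, and this identifies the great circle.

Two further ingredients are classical. The positivity of $A_3$ is a form of the Tait--Kneser theorem on nested osculating circles \cite{GTT}. The Bessel system is Demkov's two-level model \cite{demkov}. In fact \eqref{frenet} is also the Bloch equation for a chirped Gaussian pulse, for which non-rigorous approximations of transition probabilities appear in \cite{VV}; we do not use them.

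Our last result shows that existence and non-uniqueness do not depend on exact self-similarity of the datum.

\begin{thm}\label{thm:cauchy}
Let $\alpha\in(0,1)$ and $x_1<\dots<x_J$. Assume that $\m^0:\R\to\S^2$ has limits at $\pm\infty$, and that on each component of $\R\setminus\{x_1,\dots,x_J\}$ it is locally absolutely continuous with derivative in $L^2$. For each $j$, let $\f^j$ be the profile of any expander with $\f^j(\pm\infty)=\m^0(x_j\pm)$. Then \eqref{LLG} has a solution $\m\in C^\infty(\R\times(0,\infty);\S^2)$ such that:
\begin{enumerate}[label=(\roman*)]
\item as $t\to0$, $\m(\cdot,t)-\m^0\to0$ in $L^2(\R)$, and uniformly away from the points $x_j$;
\item $\partial_x\m(\cdot,t)\in L^2(\R)$ for all $t>0$, and $\sup_{0<t\leq1}\sqrt t\,\|\partial_x\m(\cdot,t)\|_{L^\infty}<\infty$;
\item as $t\to0$, $\m(x_j+\sqrt t\,y,t)\to\f^j(y)$ in $C^1_{\rm loc}(\R)$, for each $j$.
\end{enumerate}
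In particular, every such datum has a global solution satisfying (i) and (ii). It has infinitely many if one of its jumps has angle at least $\theta_\alpha$.
\end{thm}

No stability of the profiles is required here. We split the linearized flow in similarity variables into growing and decaying parts, in the spirit of \cite{JS,GGM}.

Two limitations should be noted. The uniqueness in Theorem~\ref{thm:count}(iii) holds among expanders of any size, but not necessarily among all solutions. Also, we do not compute the best value of $\theta_\alpha^0$.

\subsection{Comparison with the limit cases $\bm{\alpha=0}$ and $\bm{\alpha=1}$}

For $\alpha=1$ the profile runs along the equator and $\A_c^+=(\cos L,\sin L,0)$. Every step, even a constant one, has infinitely many expanders. This agrees with \eqref{asymp} and with $\theta_1=0$. Theorem~\ref{thm:count} shows that any $\beta>0$ destroys this picture for small jumps, and that $\theta_\alpha\sim\pi\beta$ as $\alpha\to1$.

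For $\alpha=0$ one has $A_1=e^{-\pi c^2/2}$ \cite{GRV}. Thus each $\theta<\pi$ has exactly one expander and the antipodal step has none. By contrast, with any positive damping the antipodal step has infinitely many, and so does every step in a window of width $\pi-\theta_\alpha\sim4e^{-\pi/(2\alpha)}$ as $\alpha\to0$.

One can also fix $\theta\in(0,\pi)$ and vary the damping. There are then infinitely many expanders exactly when
$$\alpha\geq\Big(1+\frac4{\pi^2}\operatorname{arsinh}^2\big(\tan(\theta/2)\big)\Big)^{-1/2}.$$
For a right angle, the critical damping is approximately $0.872$.

\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:rigid} recalls the proof of Proposition~\ref{prop:rigid} and shows that $A_1$ is an entire function of $L$. Section~\ref{sec:asymp} contains the proof of Theorem~\ref{thm:asymp}. We count the expanders in Section~\ref{sec:count} and treat general data in Section~\ref{sec:cauchy}. Constants may depend on $\alpha$, and in Section~\ref{sec:cauchy} on the datum and the chosen profiles.

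\section{Rigidity of the profiles. Proposition~\ref{prop:rigid}}\label{sec:rigid}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
The map $\f(x/\sqrt t)$ solves \eqref{LLG} if and only if
$$-\frac x2\f'=(\alpha+\beta\f\times)(\f''+|\f'|^2\f).$$
On the tangent plane at $\f$, the inverse of $\alpha+\beta\f\times$ is $\alpha-\beta\f\times$. The equation is therefore equivalent to
\begin{equation}\label{profile}
\f''+|\f'|^2\f+\frac x2(\alpha\f'-\beta\f\times\f')=0.
\end{equation}
The scalar product with $\f'$ gives $|\f'|=ce^{-\alpha x^2/4}$ for some $c\geq0$. If $c=0$, then $\f$ is constant. If $c>0$, set $\n=\f'/|\f'|$ and $\b=\f\times\n$. Then \eqref{profile} says precisely that this frame solves \eqref{frenet}, so $\f=\boR\f_c$. Conversely, each $\boR\f_c$ solves \eqref{profile}.

The limits $\A^\pm_c$ exist because $k$ is integrable. The system \eqref{frenet} is invariant under $(\f,\n,\b)(x)\mapsto(\f,-\n,-\b)(-x)$. By uniqueness, the first component of $\f_c$ is even and the other two are odd. Hence $\A_c^+\cdot\A_c^-=2A_1^2-1$, which is \eqref{angle}.
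\end{proof}

From now on we use the variable $y=\sqrt\alpha\,x/2$, and we write $a(L)=A_1$.

\begin{lemma}\label{lem:entire}
The function $a$ extends to an entire function, with
$$|a(L)|\leq e^{|\Im L|}\quad\text{on }\C,\qquad a(L)=1-\frac\alpha2L^2+O(L^3)\quad\text{as }L\to0.$$
\end{lemma}

\begin{proof}
Let $q(y)=2\pi^{-1/2}e^{-y^2}$, so that $\int_0^\infty q=1$. The first components of the frame satisfy
$$\partial_yf_1=Lq\,n_1,\qquad \partial_yn_1=-Lq\,f_1+2\nu y\,b_1,\qquad \partial_yb_1=-2\nu y\,n_1,$$
with initial value $(1,0,0)$. The solution is entire in $L$. The Hermitian part of the coefficient matrix has norm $|\Im L|q$, so the solution has norm at most $e^{|\Im L|}$ for $y\geq0$. Thus $f_1$ converges as $y\to\infty$, locally uniformly in $L$, and the first two claims follow.

For small real $L$, we have $f_1=1+O(L^2)$ uniformly in $y$. Therefore
$$n_1+ib_1=-Le^{-i\nu y^2}I(y)+O(L^3),\qquad I(y)=\int_0^yq(s)e^{i\nu s^2}ds.$$
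Integrating the equation for $f_1$ gives $a(L)=1-\frac12L^2|I(\infty)|^2+O(L^4)$. Finally, $|I(\infty)|^2=|1-i\nu|^{-1}=\alpha$.
\end{proof}

\section{Asymptotics of the endpoint}\label{sec:asymp}

\subsection{The profile seen from its endpoint}

Fix $c>0$. We parametrize $\f_c|_{[0,\infty)}$ by the length that remains to be travelled,
$$\sigma=\int_x^\infty k(s)\,ds=L\erfc(y)\in(0,L].$$
In this section a prime denotes $d/d\sigma$. Consider the unit vector
$$V=(m,n,b)=(\A_c^+\cdot\f_c,\ \A_c^+\cdot\n_c,\ \A_c^+\cdot\b_c).$$
By \eqref{frenet}, it satisfies
\begin{equation}\label{sys}
m'=-n,\qquad n'=m-\kappa b,\qquad b'=\kappa n,
\end{equation}
where $\kappa=\tau/k=\nu\sqrt\pi\,ye^{y^2}/L$ is the geodesic curvature of the profile. At the two ends of the interval,
\begin{equation}\label{ends}
V(0^+)=(1,0,0),\qquad V(L)=\A_c^+,\qquad \kappa(L)=0.
\end{equation}
Since $(n+ib)'=m+i\kappa(n+ib)$ and $|m|\leq1$, we have
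\begin{equation}\label{small}
|n+ib|\leq\sigma,\qquad 0\leq1-m\leq\sigma^2/2.
\end{equation}

With $w=m+in$, the system \eqref{sys} yields, for any $C^1$ coefficient $\kappa$,
\begin{equation}\label{normal}
(b+\kappa m)'=\kappa'm,\qquad
\big(e^{-i\sigma}(w-\kappa b)\big)'=-e^{-i\sigma}(\kappa'b+\kappa^2n).
\end{equation}
These identities are the differential form of the integrations by parts in \cite[Proposition 3.2]{GL3}. They replace the coupling $\kappa$, which is of size $1/\sigma$, by terms of size $1/\sigma^2$.

\begin{lemma}\label{lem:positive}
If $\alpha\in(0,1)$ and $c>0$, then $A_3>0$.
\end{lemma}

\begin{proof}
Set $\varphi=b+\kappa(m-1)$. By \eqref{normal}, $\varphi'=-\kappa'(1-m)$. We have $\kappa\leq\nu/\sigma$ by \eqref{M} below, so \eqref{small} gives $\varphi(0^+)=0$. By \eqref{ends}, $\varphi(L)=A_3$. Hence
$$A_3=\int_0^L(-\kappa')(1-m)\,d\sigma.$$
Since $\nu>0$, the function $\kappa$ has positive derivative in $y$, so $\kappa'<0$. Also $m\not\equiv1$, because $\f_c$ is not constant. The integral is therefore positive.
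\end{proof}

Next we show that $K=\sigma\kappa$ varies slowly when $L$ is large. We have $K=\nu M(y)$, where
\begin{equation}\label{M}
M(y)=\sqrt\pi\,ye^{y^2}\erfc(y)=\int_0^\infty e^{-u}\Big(1+\frac u{y^2}\Big)^{-1/2}du\in[0,1).
\end{equation}
The function $M$ is smooth on $[0,\infty)$ and $M(0)=0$. The integral formula gives
\begin{equation}\label{M2}
M(y)=1-\frac1{2y^2}+O(y^{-4})\quad(y\to\infty),\qquad 0<\frac{dM}{dy}\leq y^{-3}\quad(y>0).
\end{equation}

\begin{lemma}\label{lem:slow}
Let $L$ be large, and set $\mu=K(1)$ and $\varepsilon=(\log L)^{-2}$. Then
\begin{equation}\label{mu}
\mu=\nu\Big(1-\frac1{2\log L}\Big)+O(\varepsilon\log\log L).
\end{equation}
Moreover, for $0<\sigma\leq L$, we have $|K|+|\sigma K'|\leq C$ and
\begin{equation}\label{slow}
|K-\mu|+|\sigma K'|\leq C\varepsilon(1+|\log\sigma|^3).
\end{equation}
\end{lemma}

\begin{proof}
The point $\sigma=1$ corresponds to $\erfc(y)=1/L$. By \eqref{M}, this gives $y^2=\log L+O(\log\log L)$, and \eqref{mu} follows from \eqref{M2}.

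Since $\sigma\,dy/d\sigma=-M/(2y)$, we have
$$|\sigma K'|=\frac{\nu M}{2y}\frac{dM}{dy}\leq\frac C{(1+y)^4}.$$
If $\sigma\leq\sqrt L$, then $\erfc(y)\leq L^{-1/2}$. Hence $y^2\geq\frac14\log L$ and $|\sigma K'|\leq C\varepsilon$. If $\sigma\geq\sqrt L$, then $1\leq4\varepsilon\log^2\sigma$. In both cases $|\sigma K'|\leq C\varepsilon(1+\log^2\sigma)$. Integrating $K'$ between $1$ and $\sigma$ gives \eqref{slow}.
\end{proof}

\subsection{The model problem}

We now solve \eqref{sys} when $K$ is constant.

\begin{lemma}\label{lem:model}
For $\mu\in[0,\nu]$, the system \eqref{sys} with coefficient $\kappa_\mu=\mu/\sigma$ has a solution $V_\mu:(0,\infty)\to\S^2$ with $V_\mu(0^+)=(1,0,0)$. Uniformly in $\mu\in[0,\nu]$ and $\sigma\geq1$,
$$V_\mu(\sigma)=\frac1{\cosh(\pi\mu/2)}\big(\cos\sigma,\ \sin\sigma,\ \sinh(\pi\mu/2)\big)+O(1/\sigma).$$
\end{lemma}

\begin{proof}
Let $z=\sigma/2$ and $u_\pm=\sqrt z\,J_{(i\mu\pm1)/2}(z)$, where $J$ denotes the Bessel function of the first kind. The recurrence relations \cite[Chapter III]{watson} give
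$$\frac{du_-}{dz}=\frac{i\mu}{2z}u_--u_+,\qquad \frac{du_+}{dz}=u_--\frac{i\mu}{2z}u_+.$$
Thus $N=|u_-|^2+|u_+|^2$ is a positive constant. Define a unit vector $V_\mu=(m,n,b)$ by
$$m=\frac{|u_-|^2-|u_+|^2}N,\qquad n+ib=\frac{2u_-\overline{u_+}}N.$$
Differentiating, we find $m'=-n$ and $(n+ib)'=m+i\kappa_\mu(n+ib)$, which is \eqref{sys}. As $z\to0$ we have $u_+=O(z)$, so $V_\mu(0^+)=(1,0,0)$.

Hankel's asymptotics \cite[Chapter VII]{watson}, which are uniform for orders in compact sets, give
$$u_-=\sqrt{2/\pi}\,\cos(z-ih)+O(1/z),\qquad u_+=\sqrt{2/\pi}\,\sin(z-ih)+O(1/z),$$
with $h=\pi\mu/4$. The lemma follows from the identities
\begin{gather*}
|\cos(z-ih)|^2+|\sin(z-ih)|^2=\cosh2h,\qquad |\cos(z-ih)|^2-|\sin(z-ih)|^2=\cos2z,\\
2\cos(z-ih)\sin(z+ih)=\sin2z+i\sinh2h.\qedhere
\end{gather*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymp}}

The first assertion is Lemma~\ref{lem:positive}. To prove \eqref{asymp}, take $\mu$ and $\varepsilon$ as in Lemma~\ref{lem:slow}, and set $D=V-V_\mu$. We claim that
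\begin{equation}\label{claim}
|D(\sigma)|\leq C\varepsilon\qquad\text{for }0<\sigma\leq L.
\end{equation}

\emph{The interval $(0,1]$.} The vector $D$ solves \eqref{sys} with coefficient $\kappa_\mu$ and with the source $(\kappa-\kappa_\mu)(0,-b,n)$. The matrix of \eqref{sys} is skew-symmetric and $D(0^+)=0$. By \eqref{small} and \eqref{slow},
$$|D(\sigma)|\leq\int_0^1\frac{|K(s)-\mu|}s\,|n(s)+ib(s)|\,ds\leq C\varepsilon\int_0^1(1+|\log s|^3)\,ds\leq C\varepsilon.$$

\emph{The interval $[1,L]$.} Here Lemma~\ref{lem:slow} gives
\begin{gather*}
|\kappa'|+\kappa^2\leq\frac C{\sigma^2},\qquad |\kappa-\kappa_\mu|\leq C\varepsilon,\\
|\kappa'-\kappa_\mu'|+|\kappa^2-\kappa_\mu^2|\leq C\varepsilon\,\frac{1+\log^3\sigma}{\sigma^2}.
\end{gather*}
Let $P_\kappa(m,n,b)=(m-\kappa b,\,n,\,b+\kappa m)$. We integrate \eqref{normal} from $1$ to $\sigma$, once for $(V,\kappa)$ and once for $(V_\mu,\kappa_\mu)$, and subtract. Using $|V_\mu|=1$ and $|D(1)|\leq C\varepsilon$, we obtain
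$$|P_\kappa V-P_{\kappa_\mu}V_\mu|(\sigma)\leq C\varepsilon+C\int_1^\sigma\frac{|D(s)|+\varepsilon(1+\log^3s)}{s^2}\,ds.$$
The map $P_\kappa$ does not decrease norms, so
$$|D|\leq|P_\kappa D|\leq|P_\kappa V-P_{\kappa_\mu}V_\mu|+|\kappa-\kappa_\mu|.$$
Hence $|D(\sigma)|\leq C\varepsilon+C\int_1^\sigma|D(s)|s^{-2}ds$, and Gronwall's lemma proves \eqref{claim}.

By \eqref{ends} and \eqref{claim}, $\A_c^+=V_\mu(L)+O(\varepsilon)$. Lemma~\ref{lem:model} and \eqref{mu} now give \eqref{asymp}.\qed

\section{Counting the expanders. Theorem~\ref{thm:count}}\label{sec:count}

Set
$$\rho=\frac1{\cosh p}=\cos\frac{\theta_\alpha}2,\qquad d=\frac{\rho\,p\tanh p}2>0,\qquad \ell=\cos\frac\theta2.$$
By \eqref{angle}, $\boN_\alpha(\theta)$ is the number of roots $L\geq0$ of $|a(L)|=\ell$. The condition $\theta\geq\theta_\alpha$ means $\ell\leq\rho$. Expanding $1/\cosh p_L$ in \eqref{asymp}, we get
\begin{equation}\label{a}
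a(L)=\Big(\rho+\frac d{\log L}\Big)\cos L+o\Big(\frac1{\log L}\Big),\qquad L\to\infty.
\end{equation}

\begin{proof}[Proof of (i) and (ii)]
By \eqref{a}, $(-1)^ja(j\pi)>\rho$ for all large integers $j$. In particular $a$ has a positive zero. Since $a(0)=1$, the function $|a|$ takes every value in $[0,1]$, which proves (i).

For large $j$, the function $|a|$ also takes every value in $[0,\rho]$ on $(j\pi,(j+1)\pi)$. Thus $\boN_\alpha(\theta)=\infty$ when $\ell\leq\rho$. If $\ell>\rho$, then \eqref{a} confines the roots to a bounded interval. They are zeros of the nonconstant entire function $a^2-\ell^2$, so there are finitely many.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma~\ref{lem:entire}, there is $L_0>0$ such that $a$ is positive and strictly decreasing on $[0,L_0]$. By Lemma~\ref{lem:positive}, $|a(L)|<1$ for all $L>0$, and by \eqref{a}, $\limsup_{L\to\infty}|a(L)|=\rho<1$. Hence $\ell_0=\sup_{L\geq L_0}|a(L)|<1$. For $\ell\in(\ell_0,1]$, the equation $|a(L)|=\ell$ has exactly one root.
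\end{proof}

\begin{proof}[Proof of (iv)]
Fix $\eta\in(0,1)$. By \eqref{a}, there is $L_\eta$ such that, for $L\geq L_\eta$ and $j\pi\geq L_\eta$,
$$|a(L)|<\rho+\frac{(1+\eta)d}{\log L},\qquad (-1)^ja(j\pi)>\rho+\frac{(1-\eta)d}{\log(j\pi)}.$$
Let $\ell>\rho$ be close to $\rho$, and put $R_\pm=\exp\big((1\pm\eta)d/(\ell-\rho)\big)$. The first inequality shows that there is no root beyond $R_+$. The second shows that every interval $(j\pi,(j+1)\pi)$ contained in $[L_\eta,R_-]$ contains a root.

By Lemma~\ref{lem:entire}, $F=a^2-\ell^2$ satisfies $|F(L)|\leq2e^{2|L|}$ and $F(0)=1-\ell^2$. Jensen's formula on the disc of radius $eR_+$ shows that $F$ has at most $2eR_++\log\big(2/(1-\ell^2)\big)$ zeros of modulus at most $R_+$. Therefore
$$\frac{R_-}\pi-C_\eta\leq\boN_\alpha(\theta)\leq2eR_++C.$$
Since $\sin(\theta_\alpha/2)=\tanh p$, we have $\ell-\rho\sim\frac12(\theta_\alpha-\theta)\tanh p$. Thus $(\theta_\alpha-\theta)\log R_\pm\to(1\pm\eta)\rho p$. Letting $\eta\to0$ proves (iv).
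\end{proof}

\begin{proof}[Proof of (v)]
The entire functions $a_j(z)=(-1)^ja(j\pi+z)$ are bounded by $e^{|\Im z|}$, and they converge to $\rho\cos z$ for real $z$. By Vitali's theorem, they converge locally uniformly in $\C$, and so do their derivatives.

If $0<\ell<\rho$, the zeros of $\rho^2\cos^2z-\ell^2$ in $[-\pi/2,\pi/2]$ are the interior points $\pm\delta$, and both are simple. For large $j$, the function $a_j^2-\ell^2$ therefore has exactly two zeros in this interval, and they tend to $\pm\delta$. If $\ell=0$, the same argument applies to $a_j$ on $[0,\pi]$.
\end{proof}

\section{Data with finitely many jumps. Theorem~\ref{thm:cauchy}}\label{sec:cauchy}

\subsection{An approximate solution}

The closures of the ranges of $\m^0,\f^1,\dots,\f^J$ are countable unions of rectifiable curves and points, so they do not cover $\S^2$. After a rotation, we may assume that they omit $(0,0,-1)$. In the stereographic coordinate $w=(m_1+im_2)/(1+m_3)$, the equation \eqref{LLG} becomes
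\begin{equation}\label{stereo}
\partial_tw=\lambda\partial_x^2w+g(w)(\partial_xw)^2,\qquad \lambda=\alpha+i\beta,\qquad g(w)=-\frac{2\lambda\bar w}{1+|w|^2}.
\end{equation}
The function $g$ and all its derivatives are bounded on $\C$. Since $\Re\lambda>0$, the kernel of $e^{t\lambda\partial_x^2}$ satisfies the usual Gaussian bounds.

Let $w^0$ be the coordinate of $\m^0$. Let $w_j$ be that of $\f^j((x-x_j)/\sqrt t)$, and let $w_j^0$ be its initial step. These functions are bounded, $w_j$ solves \eqref{stereo}, and
\begin{equation}\label{gauss}
|\partial_xw_j|\leq Ct^{-1/2}e^{-\alpha(x-x_j)^2/(4t)}.
\end{equation}
The function $v^0=w^0-\sum_jw_j^0$ is bounded and continuous, with $\partial_xv^0\in L^2$. In particular it is $\frac12$-H\"older continuous. We set
$$v=e^{t\lambda\partial_x^2}v^0,\qquad w_\app=v+\sum_jw_j.$$
For $0<t\leq1$,
\begin{equation}\label{heat}
\|\partial_xv\|_{L^2}\leq C,\qquad \|\partial_xv\|_{L^\infty}\leq Ct^{-1/4},\qquad \|v-v^0\|_{L^\infty}\leq Ct^{1/4}.
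\end{equation}
Near $x_j$, we have $|w^0-w_j^0|\leq C|x-x_j|^{1/2}$, and $w_k-w_k^0$ is exponentially small in $1/t$ for $k\neq j$. Away from $x_j$, all these functions are bounded. Hence
\begin{equation}\label{close}
|w_\app-w_j|\leq C(t^{1/4}+|x-x_j|^{1/2})\qquad\text{on }\R\times(0,1].
\end{equation}

The function $w=w_\app+u$ solves \eqref{stereo} if and only if
\begin{equation}\label{equ}
\mathcal Lu:=\partial_tu-\lambda\partial_x^2u-\sum_j\mathcal V_ju=R+Q(u),
\end{equation}
where
\begin{align*}
\mathcal V_ju&=2g(w_j)\,\partial_xw_j\,\partial_xu+Dg(w_j)[u]\,(\partial_xw_j)^2,\\
R&=g(w_\app)(\partial_xw_\app)^2-\sum_jg(w_j)(\partial_xw_j)^2,\\
Q(u)&=g(w_\app+u)(\partial_xw_\app+\partial_xu)^2-g(w_\app)(\partial_xw_\app)^2-\sum_j\mathcal V_ju.
\end{align*}
We use the scale-invariant norm $|F|_t=\|F\|_{L^\infty}+t^{-1/4}\|F\|_{L^2}$. For $\gamma\in(0,1/4)$ and $T\leq1$, let $X$ and $Y$ be the spaces of functions on $\R\times(0,T]$ with norms
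$$\|u\|_X=\sup_{0<t\leq T}t^{-\gamma}\big(|u|_t+\sqrt t\,|\partial_xu|_t\big),\qquad \|F\|_Y=\sup_{0<t\leq T}t^{1-\gamma}|F|_t.$$

\begin{lemma}\label{lem:nonlinear}
We have $\|R\|_Y\leq CT^{1/4-\gamma}$. If $\|u\|_X,\|\tilde u\|_X\leq1$, then
$$\|Q(u)-Q(\tilde u)\|_Y\leq CT^\gamma\|u-\tilde u\|_X.$$
\end{lemma}

\begin{proof}
The error $R$ is a sum of terms of four kinds:
\begin{gather*}
(g(w_\app)-g(w_j))(\partial_xw_j)^2,\qquad 2g(w_\app)\,\partial_xv\,\partial_xw_j,\\
g(w_\app)(\partial_xv)^2,\qquad g(w_\app)\,\partial_xw_j\,\partial_xw_k\quad(j\neq k).
\end{gather*}
By \eqref{gauss}--\eqref{close}, the norm $|\cdot|_t$ of the first two is $O(t^{-3/4})$. That of the third is $O(t^{-1/2})$, and that of the last is exponentially small. This proves the bound on $R$.

The derivative of $Q$ at $u$ has the form $h\mapsto B_1\partial_xh+B_0[h]$, with
\begin{align*}
B_1&=2g(w_\app+u)(\partial_xw_\app+\partial_xu)-2\sum_jg(w_j)\partial_xw_j,\\
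B_0&=Dg(w_\app+u)(\partial_xw_\app+\partial_xu)^2-\sum_jDg(w_j)(\partial_xw_j)^2.
\end{align*}
For $\|u\|_X\leq1$, the same estimates give $|B_1|\leq Ct^{\gamma-1/2}$ and $|B_0|\leq Ct^{\gamma-1}$. The Lipschitz bound follows.
\end{proof}

\subsection{The linearized equation}

The coefficients of $\mathcal V_j$ are large and scale-invariant, so they cannot be treated as a perturbation of the heat operator. We only need a right inverse of $\mathcal L$, and this exists whatever the stability of the profiles.

\begin{lemma}\label{lem:linear}
There are $\gamma\in(0,1/4)$ and $C>0$ such that, for all small $T$, the operator $\mathcal L$ has a real-linear right inverse $G:Y\to X$ of norm at most $C$.
\end{lemma}

\begin{proof}
\emph{One jump.} Consider $\mathcal L_j=\partial_t-\lambda\partial_x^2-\mathcal V_j$, and translate so that $x_j=0$. Let $E$ be the space of $U\in H^1\cap C^1$ such that $U$ and $U'$ vanish at infinity, with norm $|U|_1+|U'|_1$. On the interval $1\leq t\leq e$, the coefficients of $\mathcal V_j$ are bounded. By Duhamel's formula, the equation $\mathcal L_ju=F$ with $u(1)\in E$ has a unique solution there, and
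\begin{equation}\label{unit}
\sup_{1\leq t\leq e}\|u(t)\|_E\leq C\Big(\|u(1)\|_E+\sup_{1\leq t\leq e}|F(t)|_1\Big).
\end{equation}
For $F=0$, define $S:E\to E$ by $S\,u(1)=u(\sqrt e\,\cdot,e)$. Let $S_0$ be the same operator with $\mathcal V_j$ removed. Then
$$S_0^nU(y)=\big(e^{(e^n-1)\lambda\partial_x^2}U\big)(e^{n/2}y),$$
and the Gaussian bounds give $\sup_n\|S_0^n\|<\infty$.

Up to the dilation, $(S-S_0)u(1)$ equals $\int_1^ee^{(e-t)\lambda\partial_x^2}\mathcal V_ju(t)\,dt$. By \eqref{gauss} and \eqref{unit}, the source $\mathcal V_ju$ is bounded by $\|u(1)\|_E$ times a fixed Gaussian. For $u(1)$ in the unit ball, the integral is therefore bounded in $C^{1,1/2}$, and it has uniformly Gaussian tails together with its derivative. Thus $S-S_0$ is compact.

We regard $E$ as a real space and complexify it. By the analytic Fredholm theorem, the spectrum of $S$ in $\{|z|>1\}$ is discrete. Choose $\gamma\in(0,1/4)$ such that the circle $|z|=e^\gamma$ avoids this spectrum, for each of the $J$ jumps. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle. They preserve the real space $E$.

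Take $F\in Y$, extended by zero to $T<t\leq1$. By scaling, solving $\mathcal L_ju=F$ on $(0,1]$ amounts to solving
$$U_{n+1}=SU_n+F_n\qquad(n<0)$$
for $U_n=u(e^{n/2}\,\cdot,e^n)$. Here $F_n$ is the rescaled contribution of the source on $[e^n,e^{n+1}]$, and $\|F_n\|_E\leq Ce^{\gamma n}\|F\|_Y$ by \eqref{unit}. A solution is
$$U_n=\sum_{k<n}S^{n-1-k}\Pi_-F_k-\sum_{n\leq k<0}S^{n-1-k}\Pi_+F_k,$$
where negative powers are taken on the range of $\Pi_+$. By the choice of $\gamma$, both sums are dominated by geometric series, and $\|U_n\|_E\leq Ce^{\gamma n}\|F\|_Y$. Using \eqref{unit} again, we obtain a right inverse $G_j:Y\to X$ of $\mathcal L_j$, bounded independently of $T$.

\emph{Several jumps.} Choose smooth functions $\chi_j,\tilde\chi_j$ with compactly supported derivatives, such that $\sum_j\chi_j=1$, $\tilde\chi_j=1$ on the support of $\chi_j$, and $\tilde\chi_j=0$ near $x_k$ for $k\neq j$. Set $u_j=G_j(\chi_jF)$ and $\tilde GF=\sum_j\tilde\chi_ju_j$. Then
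$$\mathcal L\tilde GF=F+\sum_j[\mathcal L_j,\tilde\chi_j]u_j-\sum_j\sum_{k\neq j}\mathcal V_k(\tilde\chi_ju_j).$$
Each commutator is bounded pointwise by $C(|\partial_xu_j|+t^{-1/2}|u_j|)$. For $k\neq j$, the coefficients of $\mathcal V_k$ are exponentially small on the support of $\tilde\chi_j$. Hence $\|\mathcal L\tilde GF-F\|_Y\leq C\sqrt T\,\|F\|_Y$. For small $T$, we take $G=\tilde G(\mathcal L\tilde G)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cauchy}}

By Lemmas~\ref{lem:nonlinear} and~\ref{lem:linear}, for small $T$ the map $u\mapsto G(R+Q(u))$ is a contraction of the unit ball of $X$. Its fixed point solves \eqref{equ}, so $w=w_\app+u$ solves \eqref{stereo} on $\R\times(0,T]$. The function $w$ is bounded, and $\partial_xw$ is bounded in $L^2\cap L^\infty$, locally uniformly in $t>0$. By parabolic regularity, $w$ is smooth and $\partial_xw(t)\in H^k$ for all $k$ and $t\in(0,T]$.

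Let $\m$ be the corresponding map into $\S^2$. Since $|u|_t+\sqrt t\,|\partial_xu|_t\leq t^\gamma$, properties (i)--(iii) on $(0,T]$ follow from \eqref{gauss}--\eqref{close} and the bound $\|v-v^0\|_{L^2}\leq C\sqrt t$.

After time $T$, the solution is continued by the classical one-dimensional theory for smooth finite-energy data \cite{ZGT,guo}. We recall the a priori bounds. The norm $\|\partial_x\m\|_{L^2}$ does not increase. Writing \eqref{LLG} as $\partial_t\m=\alpha(\partial_x^2\m+|\partial_x\m|^2\m)+\beta\,\m\times\partial_x^2\m$, we find
\begin{align*}
\frac12\frac d{dt}\|\partial_x^2\m\|_{L^2}^2+\alpha\|\partial_x^3\m\|_{L^2}^2
&\leq C\|\partial_x^3\m\|_{L^2}\big(\|\partial_x\m\|_{L^\infty}\|\partial_x^2\m\|_{L^2}+\|\partial_x\m\|_{L^6}^3\big)\\
&\leq C\big(1+\|\partial_x^3\m\|_{L^2}^{7/4}\big).
\end{align*}
The last step uses the Gagliardo--Nirenberg inequalities, with a constant depending on $\|\partial_x\m(T)\|_{L^2}$. Thus $\partial_x\m$ is bounded in $H^1$, and hence in $L^\infty$, on bounded time intervals beyond $T$. The solution is therefore global.

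Finally, Theorem~\ref{thm:count}(i) provides a profile for each jump, so a solution always exists. By (iii) of the present theorem, $\sqrt t\,|\partial_x\m(x_j,t)|$ tends to the parameter $c$ of $\f^j$ as $t\to0$. If the jump at $x_j$ has angle at least $\theta_\alpha$, then Theorem~\ref{thm:count}(ii) provides infinitely many values of $c$. The corresponding solutions are pairwise distinct.\qed

\begin{thebibliography}{99}

\bibitem{alouges} F.~Alouges and A.~Soyeur. On global weak solutions for Landau--Lifshitz equations: existence and nonuniqueness. \emph{Nonlinear Anal.} 18 (1992), 1071--1084.

\bibitem{survey} A.~de Laire. Recent results for the Landau--Lifshitz equation. arXiv:2011.01692.

\bibitem{demkov} Yu.~N.~Demkov. Charge transfer at small resonance defects. \emph{Soviet Phys. JETP} 18 (1964), 138--142.

\bibitem{GGM} P.~Germain, T.-E.~Ghoul and H.~Miura. On uniqueness for the harmonic map heat flow in supercritical dimensions. \emph{Comm. Pure Appl. Math.} 70 (2017), 2247--2299.

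\bibitem{GR} P.~Germain and M.~Rupflin. Selfsimilar expanders of the harmonic map flow. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 743--773.

\bibitem{GTT} \'E.~Ghys, S.~Tabachnikov and V.~Timorin. Osculating curves: around the Tait--Kneser theorem. \emph{Math. Intelligencer} 35 (2013), 61--66.

\bibitem{guo} B.~Guo and S.~Ding. \emph{Landau--Lifshitz Equations}. World Scientific, 2008.

\bibitem{GL1} S.~Guti\'errez and A.~de Laire. Self-similar solutions of the one-dimensional Landau--Lifshitz--Gilbert equation. \emph{Nonlinearity} 28 (2015), 1307--1350. arXiv:1409.2340.

\bibitem{GL2} S.~Guti\'errez and A.~de Laire. The Cauchy problem for the Landau--Lifshitz--Gilbert equation in BMO and self-similar solutions. \emph{Nonlinearity} 32 (2019), 2522--2563. arXiv:1701.03083.

\bibitem{GL3} S.~Guti\'errez and A.~de Laire. Self-similar shrinkers of the one-dimensional Landau--Lifshitz--Gilbert equation. arXiv:2002.06858.

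\bibitem{GRV} S.~Guti\'errez, J.~Rivas and L.~Vega. Formation of singularities and self-similar vortex motion under the localized induction approximation. \emph{Comm. Partial Differential Equations} 28 (2003), 927--968.

\bibitem{JS} H.~Jia and V.~\v{S}ver\'ak. Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{melcher} C.~Melcher. Global solvability of the Cauchy problem for the Landau--Lifshitz--Gilbert equation in higher dimensions. \emph{Indiana Univ. Math. J.} 61 (2012), 1175--1200.

\bibitem{VV} G.~S.~Vasilev and N.~V.~Vitanov. Coherent excitation of a two-state system by a linearly chirped Gaussian pulse. \emph{J. Chem. Phys.} 123 (2005), 174106.

\bibitem{wang} C.~Wang. Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data. \emph{Arch. Ration. Mech. Anal.} 200 (2011), 1--19.

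\bibitem{watson} G.~N.~Watson. \emph{A Treatise on the Theory of Bessel Functions}. Second edition, Cambridge University Press, 1944.

\bibitem{ZGT} Y.~Zhou, B.~Guo and S.~Tan. Existence and uniqueness of smooth solution for system of ferro-magnetic chain. \emph{Sci. China Ser. A} 34 (1991), 257--266.

\end{thebibliography}
\end{document}
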